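\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, booktabs, mathrsfs, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\HH}{Ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[Approximation on spheres of large discriminant]{Intrinsic Diophantine approximation on spheres of large discriminant}
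\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the beginning of the intrinsic Lagrange spectrum for two infinite families of spheres.
The first consists of the $4$-spheres attached to definite quaternion algebras.
When the discriminant is a large prime $p$, the spectrum begins exactly with the numbers $\sqrt{\Delta/(mp)}$, where $\Delta$ and $m$ are the discriminant and the least positive value of an indefinite binary form that is anisotropic modulo $p$.
This gives the minimum, and any prescribed number of subsequent values, for a set of primes of density one.
The second family consists of the spheres $x_0^2+\dots+x_n^2=r$ with $n\ge 9$ and $r$ large.
For these we prove a Hurwitz theorem of the optimal order $r^{-1/4}$, and we find the exact minimum when $r+1$ is a square and $n\equiv 3,4,5 \pmod 8$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

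The theorems of Hurwitz and Markoff identify the real numbers that are hardest to approximate by rationals.
The same problem can be posed for any subset $\mathcal{X}$ of a Euclidean space with a countable dense set $\mathcal{Z}$ of \emph{rational points} and a height function $\HH$ on $\mathcal{Z}$.
The \emph{Lagrange number} of $\xi\in\mathcal{X}\setminus\mathcal{Z}$ is
\[
L(\xi)=\limsup_{Z\in\mathcal{Z},\ Z\to\xi}\frac{1}{\HH(Z)\,|\xi-Z|},
\]
and the finite Lagrange numbers form the \emph{Lagrange spectrum} $\LLL(\mathcal{X})$.
The basic questions are to find its minimum, the \emph{Hurwitz constant}, and the isolated values that follow.

For spheres, these questions have been answered one example at a time.
Cha and Kim \cite{CK} treated three circles and three $2$-spheres by reducing them to approximation in $\R$ and $\mathbb{C}$, where the work of Markoff and A.~Schmidt (see \cite{Sch75}) applies.
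They left dimensions $n\ge3$ open.
O'Dorney \cite{OD} related the spectra of all conics to the groups $\Gamma_0(N)$.
In dimension four the complex numbers are replaced by the quaternions.
Speiser \cite{Spe32} and Schmidt \cite{Sch69} found the constant $\sqrt{5/2}$ for the Hurwitz order, and Vulakh \cite{Vul95} computed some further constants in low dimensions.
Parkkonen and Paulin \cite{PP09}, \cite{PP10} showed that such spectra are closed and contain a half-line.
Kleinbock and Merrill \cite{KM15} proved that the spectrum of the unit $n$-sphere is bounded away from zero, and Moshchevitin \cite{Mos} and Gaudron \cite{Gau} gave bounds for ellipsoids in terms of the determinant.

In this paper we let the discriminant of the sphere grow.
The bottom of the spectrum then becomes rigid, and can be computed exactly for infinitely many spheres at once.

The plan is as follows.
In \S\ref{sec:setup} we express Lagrange numbers in terms of Lorentzian lattices and state the results that we quote.
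In \S\ref{sec:heights} we describe the lattices of our two families.
The two main theorems are proved in \S\ref{sec:four} and \S\ref{sec:round}.

We begin with dimension four.
Let $B$ be a definite quaternion algebra over $\Q$ of reduced discriminant $D$, let $\OO$ be any maximal order of $B$, and put $\Ham=B\otimes\R$.
Consider the round sphere
\[
\bS^4_B=\{(s,z)\in\R\times\Ham \mid |z|^2=s(1-s)\}.
\]
Its rational points are those in $\Q\times B$, and the height of such a point $Z$ is the least positive integer $q$ with $qZ\in\Z\times\OO$.
Under stereographic projection this becomes the approximation of $\Ham$ by $B$, with the same Lagrange numbers (see \S\ref{sec:heights}).
Thus $\bS^4_B$ is the quaternionic counterpart of the $2$-spheres of \cite{CK}.

For an indefinite integral form $f=ax^2+bxy+cy^2$, let $\Delta(f)=b^2-4ac>0$, and let $m(f)$ be the least positive value of $f$ on $\Z^2$.
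Call $f$ \emph{admissible for $D$} if the Kronecker symbol $\leg{\Delta(f)}{p}$ equals $-1$ for every prime $p\mid D$.
Define
\[
\RR_D=\{\Delta(f)/m(f)\mid f \text{ is admissible for } D\}.
\]
Since $m(f)\le\sqrt{\Delta(f)}$, this set has finitely many elements in any bounded interval.

\begin{theorem}\label{thm:four}
For every $A>0$ there is a number $P$ with the following property.
If all prime factors of $D$ exceed $P$, then
\[
\LLL(\bS^4_B)\cap\Big[0,\sqrt{A/D}\Big]
=\Big\{\sqrt{\rho/D}\ \Big|\ \rho\in\RR_D,\ \rho\le A\Big\}.
\]
Moreover, every $\xi\in\bS^4_B$ with $L(\xi)\le\sqrt{A/D}$ is defined over a real quadratic field of discriminant at most $A^2$.
\end{theorem}

Table~\ref{tab:values} lists all ratios below $10$.
They give the first part of the next corollary.

\begin{table}[h]
\[
\begin{array}{clc}
\toprule
\rho & \text{a form with } \Delta/m=\rho & \rho\in\RR_p \text{ if and only if}\\
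\midrule
5 & x^2+xy-y^2 & (5/p)=-1\\
6 & 2x^2+2xy-y^2 & (3/p)=-1\\
7 & 3x^2+3xy-y^2 & (21/p)=-1\\
8 & 4x^2+4xy-y^2 & (2/p)=-1\\
9 & 5x^2+5xy-y^2 & (5/p)=-1\\
28/3 & 3x^2+2xy-2y^2 & (7/p)=-1\\
\bottomrule
\end{array}
\]
\caption{The possible elements of $\RR_p$ below $10$, for a prime $p>7$.}
\label{tab:values}
\end{table}

\begin{corollary}\label{cor:four}
Suppose that $D=p$ is prime.
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item For all sufficiently large $p$,
\[
\min\LLL(\bS^4_B)=
\begin{cases}
\sqrt{5/p} & \text{if } \leg5p=-1,\\[2pt]
\sqrt{6/p} & \text{if } \leg5p=1,\ \leg3p=-1,\\[2pt]
\sqrt{7/p} & \text{if } \leg5p=\leg3p=1,\ \leg7p=-1,\\[2pt]
\sqrt{8/p} & \text{if } \leg5p=\leg3p=\leg7p=1,\ \leg2p=-1.
\end{cases}
\]
\item Fix $N\ge1$. For all $p$ in a set of primes of density one, the spectrum $\LLL(\bS^4_B)$ begins with the $N$ isolated points $\sqrt{\rho_j/p}$, where $\rho_1<\dots<\rho_N$ are the smallest elements of $\RR_p$.
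\end{enumerate}
\end{corollary}

This picture is unlike Markoff's.
In $\R$, and in the six cases of \cite{CK}, the first accumulation point is less than twice the minimum.
For $\bS^4_B$ the ratio of the two tends to infinity along a set of primes of density one.
We point out that our $P$ is ineffective, and that the theorem does not locate the first accumulation point.

Next, for a positive integer $r$, let
\[
\bS^n_r=\{(x_0,\dots,x_n)\in\R^{n+1}\mid x_0^2+\dots+x_n^2=r\}.
\]
The height of a point of $\bS^n_r\cap\Q^{n+1}$ is its least common denominator.
The cases $n,r\in\{1,2\}$ appear in \cite{CK}.
Let $d_n$ be the least determinant of an even positive definite lattice of rank $n$.
It equals $1,2,3,4,4,4,3,2$ for $n\equiv0,1,\dots,7\pmod 8$, respectively.

\begin{theorem}\label{thm:round}
Let $n\ge9$, and let $r$ be sufficiently large in terms of $n$.
\begin{enumerate}[font=\upshape, label=(\alph*)]
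\item Every irrational $\xi\in\bS^n_r$ satisfies $L(\xi)>\frac12(d_n/r)^{1/4}$.
\item If $r=k^2-1$ with $k$ a positive integer, then $\xi_0=(\sqrt r,0,\dots,0)$ satisfies $L(\xi_0)\le(2k-2)^{-1/2}$. If also $n\equiv3,4,5\pmod8$, then
\[
\min\LLL(\bS^n_r)=L(\xi_0)=\frac1{\sqrt{2k-2}}.
\]
\end{enumerate}
\end{theorem}

So the exponent in (a) is optimal for every $n\ge9$, and the constant is optimal for $n\equiv3,4,5\pmod8$.

The main step toward Theorem~\ref{thm:four} is Proposition~\ref{prop:inverse}.
It says that a point of hyperbolic $5$-space which is very far from all cusps lies near an integral Hermitian form of small determinant.
We regard such a point as a Euclidean lattice of rank $8$, as Chenevier and Paulin \cite{CP} did in computing the Hermite constant of $\OO$.
We then move this lattice by the group $\SL_2(\Q_2)\subset B\otimes\Q_2$ and apply Ratner's theory.
The use of $p$-adic unipotent flows for questions on definite forms goes back to Ellenberg and Venkatesh \cite{EV08}.
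In Theorem~\ref{thm:round} the number of variables is large enough for the geometry of numbers to take the place of dynamics.

\section{Set up and some lemmas}\label{sec:setup}

Let $\Lambda$ be a lattice with a quadratic form $Q\colon\Lambda\to\Z$ of signature $(1,n+1)$, where $n\ge3$.
Put $\ip vw=Q(v+w)-Q(v)-Q(w)$.
Dual lattices and determinants refer to this pairing, and determinants are taken in absolute value.
A subscript $\ell$ or $p$ on a lattice denotes completion at that prime.
We write $U$ for the plane with quadratic form $xy$.

Fix a component $\CC$ of $\{Q>0\}$ in $\Lambda\otimes\R$, and let $\VV$ be the set of primitive vectors of $\Lambda$ on the boundary of $\CC$.
The vectors $X\in\CC$ with $Q(X)=1$ form a hyperbolic space, in which $\ip X{X'}=2\cosh\operatorname{dist}(X,X')$.
For such an $X$ define
\[
\delta(X)=\min_{v\in\VV}\ip vX,
\qquad
\|v\|_X^2=\tfrac12\ip vX^2-Q(v).
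\]
Then $\|\cdot\|_X$ is a Euclidean norm with $|Q(v)|\le\|v\|_X^2$.
In this norm the covolume of $\Lambda$ is a constant multiple of $\sqrt{\det\Lambda}$.

Let $\hat\xi$ span an irrational ray on the boundary of $\CC$.
Choose another boundary vector $\hat\eta$ with $\ip{\hat\xi}{\hat\eta}=1$.
Let $\Pi$ be the plane they span, and let $v_\Pi$ be the orthogonal projection of $v$ to $\Pi$.
Then $Q(v_\Pi)=\ip v{\hat\xi}\ip v{\hat\eta}$, and
\[
X_t=e^t\hat\xi+e^{-t}\hat\eta
\]
is a geodesic of unit speed.
We write $v\to\xi$ if the ray of $v$ tends to that of $\hat\xi$, and we set
\[
\mu(\xi)=\liminf_{v\in\VV,\ v\to\xi}Q(v_\Pi).
\]
Changing $\hat\eta$ multiplies $Q(v_\Pi)$ by a factor that tends to $1$, so $\mu(\xi)$ does not depend on $\hat\eta$.
The next lemma is a form of the usual correspondence between approximation and geodesics (cf.~\cite{KM15}).

\begin{lemma}\label{lem:mu}
We have $4\mu(\xi)=\liminf_{t\to\infty}\delta(X_t)^2$.
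If $\Pi$ is defined over $\Q$, then $\mu(\xi)=\min_{v\in\VV}Q(v_\Pi)>0$.
\end{lemma}

\begin{proof}
For $v\in\VV$ we have $\ip v{X_t}^2\ge4Q(v_\Pi)$, with equality when $e^{2t}=\ip v{\hat\eta}/\ip v{\hat\xi}$.
This time $t$ tends to infinity as $v\to\xi$.
Conversely, if $\ip v{X_t}$ stays bounded along a sequence of pairs $(v,t)$ with $t\to\infty$, then $\ip v{\hat\xi}\to0$ and hence $v\to\xi$.
The first claim follows.

If $\Pi$ is rational, it contains no element of $\VV$, so the numbers $Q(v_\Pi)$ are positive rationals with bounded denominators.
Pell's equation gives a hyperbolic automorphism of $\Pi\cap\Lambda$.
A suitable power $\gamma$ of it expands $\hat\xi$ and extends to $\Lambda$ by the identity on $\Pi^\perp$.
For every $v\in\VV$ we have $\gamma^jv\to\xi$, while $Q((\gamma^jv)_\Pi)$ is constant.
\end{proof}

\begin{lemma}\label{lem:binary}
\begin{enumerate}[font=\upshape, label=(\alph*)]
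\item A real binary form of discriminant $\Delta>0$ takes a value in $(0,\sqrt\Delta]$ on $\Z^2$. It takes a value in $(0,\sqrt\Delta)$ unless it is equivalent to $\sqrt\Delta\,xy$.
\item For an integer $\tau\ge3$, the least positive value of $-x^2+\tau xy-y^2$ is $\tau-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A form that represents zero is equivalent to $y(\sqrt\Delta\,x+cy)$ with $0<c\le\sqrt\Delta$.
Any other form is equivalent to a reduced one, whose outer coefficients have opposite signs and absolute values below $\sqrt\Delta$.

(b) Among the solutions of $-x^2+\tau xy-y^2=N>0$ with $x\ge y>0$, take one with $x+y$ least.
The other root $\tau y-x=(y^2+N)/x$ is positive, so it is at least $x$.
The form increases with $x$ on $[y,\tau y/2]$, whence $N\ge(\tau-2)y^2$.
The value $\tau-2$ is attained at $(1,1)$.
\end{proof}

We will use Meyer's theorem that an indefinite rational form in five or more variables is isotropic, and the following three results.
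The first refines Cassels' bound for small zeros. It shows in particular that $\mu(\xi)$ is finite.

\begin{theorem}[Birch--Davenport \cite{BD58}]\label{thm:BD}
Let $Q$ be an integer-valued isotropic form on a Euclidean lattice, with $|Q(v)|\le\|v\|^2$ for all $v$.
Then $Q$ has a nontrivial zero whose length is at most the covolume times a constant depending only on the rank.
\end{theorem}

\begin{theorem}[Kloosterman \cite{Klo26}, Malyshev \cite{Mal62}]\label{thm:KM}
Let $K$ be an integral positive definite lattice of rank at least $4$ that is isotropic over every $\Q_\ell$, and let $\kappa_0\in K\otimes\Q$.
Every sufficiently large rational number represented by $\kappa_0+K_\ell$ for all $\ell$ is represented by $\kappa_0+K$.
As this number grows, the directions of the representing vectors become dense in the unit sphere.
\end{theorem}

The last result rests on Ratner's theorems. It is the $S$-arithmetic version of the theorem of Mozes and Shah \cite{MS95}.

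\begin{theorem}[{\cite[Theorem 4.6]{GO11}, with \cite[Theorem 2]{Tom00}}]\label{thm:MS}
Let $G=\SL_8(\R\times\Q_2)$ and $\Gamma=\SL_8(\Z[1/2])$.
Let $\sigma_i$ be probability measures on $\Gamma\backslash G$, each invariant and ergodic under some one-parameter unipotent subgroup, and suppose that they converge to a probability measure $\sigma$.
Then the support of $\sigma$ is a closed orbit $\Gamma\backslash\Gamma Mg$, where $M$ is a closed subgroup of finite index in $\mathbf M(\R\times\Q_2)$ for a connected $\Q$-subgroup $\mathbf M$ of $\SL_8$.
Moreover, there are $z_i\to1$ in $G$ such that $\sigma_i$ is supported in $\Gamma\backslash\Gamma Mgz_i$ for all large $i$.
\end{theorem}

\section{Height functions and lattices}\label{sec:heights}

\subsection{The case $\bS^4_B$}\label{sec:heights_four}
We take
\[
\Lambda=\Z\times\OO\times\Z,\qquad Q(a,\beta,c)=ac-|\beta|^2,
\]
and let $\CC$ be the component on which $a,c>0$.
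For $z\in B$, let $\HH(z)$ be the least positive integer $c$ such that $cz\in\OO$ and $c|z|^2\in\Z$.
If $z=\alpha\beta^{-1}$ with $\OO\alpha+\OO\beta=\OO$, this is $|\beta|^2$.
The set $\VV$ consists of $\hat\eta=(1,0,0)$ and the vectors $v_z=\HH(z)(|z|^2,z,1)$.

The map $\Phi(z)=(|z|^2,z)/(1+|z|^2)$ is a bijection from $\Ham$ to $\bS^4_B\setminus\{(1,0)\}$ that matches $B$ with the rational points.
It satisfies
\[
\HH(\Phi(z))=(1+|z|^2)\HH(z),\qquad
|\Phi(\xi)-\Phi(z)|^2=\frac{|\xi-z|^2}{(1+|\xi|^2)(1+|z|^2)}.
\]
As in the Main Lemma of \cite{CK}, it follows that $L(\Phi(\xi))=L(\xi)$.
For $\hat\xi=(|\xi|^2,\xi,1)$ we have $\ip{v_z}{\hat\xi}\ip{v_z}{\hat\eta}=\HH(z)^2|\xi-z|^2$.
Therefore
\begin{equation}\label{eq:Lfour}
L(\xi)^{-2}=\mu(\xi).
\end{equation}

We record the local structure of $\Lambda$, which has determinant $D^2$.
If $\ell\nmid D$, then $\OO_\ell\cong M_2(\Z_\ell)$ and $\Lambda_\ell=\Lambda_\ell^*\cong U^3$.
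If $p\mid D$, then $\OO_p=R\oplus R\pi$, where $R$ is the unramified quadratic extension of $\Z_p$ and $\pi^2=p$.
Its dual is $R\oplus R\pi^{-1}$.
Hence $DQ$ is integer-valued on $\Lambda^*$, and
\begin{equation}\label{eq:local}
(\Lambda^*_p,DQ)\cong(R,\operatorname{Norm})\perp\Lambda',
\qquad DQ\equiv0\pmod p\ \text{ on }\Lambda'.
\end{equation}

We will also regard vectors as Hermitian forms.
For $u=(u_1,u_2)\in\Ham^2$ and $w=(a,\beta,c)\in\Lambda\otimes\R$, put
\[
\nu(u)=(|u_1|^2,u_1\bar u_2,|u_2|^2),\qquad
h_w(u)=\ip{\nu(u)}w=c|u_1|^2+a|u_2|^2-\tr(u_1\bar u_2\bar\beta).
\]
Then $Q(\nu(u))=0$, and $\nu(ub)=|b|^2\nu(u)$ for $b\in\Ham$.
The $h_w$ are exactly the real quadratic forms on $\Ham^2$ that are invariant under right multiplication by quaternions of norm one.
The form $h_w$ is positive definite if and only if $w\in\CC$, and it is integer-valued on $\OO^2$ if and only if $w\in\Lambda^*$.

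If $X=(a,\beta,c)\in\CC$ has $Q(X)=1$, then $h_X(u)=c|u_1-\beta u_2/c|^2+|u_2|^2/c$.
As $\OO$ has covolume $D/4$ in $\Ham$, the lattice $\OO^2$ has covolume one with respect to the form $2h_X/\sqrt D$.

\subsection{The case $\bS^n_r$}\label{sec:heights_round}
Here we take
\[
\Lambda=\{(x,q)\in\Z^{n+1}\times\Z\mid rq^2-|x|^2\text{ is even}\},\qquad
Q(x,q)=\tfrac12(rq^2-|x|^2),
\]
with $q>0$ on $\CC$.
Then $\det\Lambda=4r$.
The chain $\Lambda\subset\Z^{n+2}\subset(\Z^{n+2})^*\subset\Lambda^*$ has cyclic quotients, so $\Lambda^*/\Lambda$ is generated by three elements.

The elements of $\VV$ are the vectors $v=\HH(Z)(Z,1)$, where $Z$ is a rational point of $\bS^n_r$.
With $\hat\xi=(\xi,1)$ and $\hat\eta=(-\xi,1)/(2r)$ we get
\[
\ip v{\hat\xi}\ip v{\hat\eta}=\HH(Z)^2\,\frac{|Z-\xi|^2}2\cdot\frac{|Z+\xi|^2}{4r}.
\]
The last factor tends to $1$ as $Z\to\xi$, so
\begin{equation}\label{eq:Lround}
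L(\xi)^{-2}=2\mu(\xi).
\end{equation}

\section{Proof of Theorem~\ref{thm:four}; the case of $\bS^4_B$}\label{sec:four}

We use the notation of \S\ref{sec:heights_four}.

\subsection{Points far from every cusp}

\begin{proposition}\label{prop:inverse}
For every $\varepsilon>0$ there is a number $C$ with the following property.
If all prime factors of $D$ exceed $C$ and $\delta(X)\ge\varepsilon\sqrt D$, then some $w\in\Lambda^*\cap\CC$ satisfies $\sqrt D\,\ip wX\le C$.
\end{proposition}

We first isolate the algebraic part of the proof.
Matrices act on row vectors, and $B^0$ denotes the space of pure quaternions in $B$.

\begin{lemma}\label{lem:invariant}
Let $\mathbf M\subset\SL_8$ be a connected $\Q$-group whose reductive quotient is anisotropic over $\Q$.
Let $B_i\subset M_8(\Q)$, $i\ge1$, be definite quaternion algebras containing the identity matrix, with $B_i^0\subset\operatorname{Lie}\mathbf M$.
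Suppose that the least prime ramified in $B_i$ tends to infinity.
Then there is a positive definite rational quadratic form $h$ on $\Q^8$ such that, for infinitely many $i$, all elements of $B_i^0$ are skew-adjoint for $h$.
\end{lemma}

\begin{proof}
Let $V\subset\Q^8$ be an irreducible $\mathbf M$-submodule.
It is a module over each $B_i$.
The unipotent radical acts trivially on $V$.
So the image $\mathfrak m$ of $\operatorname{Lie}\mathbf M$ in $\operatorname{End}V$ is a reductive Lie algebra over $\Q$ with no nonzero nilpotent matrix.

We use the decomposition underlying the Tits--Kantor--Koecher construction.
Write $\operatorname{End}V=B_i\otimes C_i$, where $C_i$ is the commutant of $B_i$.
The adjoint representation of $B_i^0$ is absolutely irreducible, so
\[
\mathfrak m=(1\otimes\mathfrak d_i)\oplus(B_i^0\otimes\JJ_i)
\]
for subspaces $\mathfrak d_i,\JJ_i\subset C_i$ with $1\in\JJ_i$.
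If $\mathbf i,\mathbf j\in B_i^0$ are nonzero and anticommute, then
\[
[\mathbf i\otimes a,\ \mathbf j\otimes a']=\mathbf{ij}\otimes(aa'+a'a).
\]
Hence $\JJ_i$ is closed under $(a,a')\mapsto aa'+a'a$.
In particular $\Q[a]\subset\JJ_i$ for all $a\in\JJ_i$.

The Lie algebra generated by $B_i^0\otimes\JJ_i$ is an ideal of the semisimple algebra $[\mathfrak m,\mathfrak m]$.
There are finitely many such ideals, so after passing to a subsequence it is a fixed ideal $\mathfrak n$.
Let $\mathcal A$ be the associative algebra generated by $\mathfrak n$.
If $\JJ_i=\Q$, then $B_i=\mathcal A$.
This happens for only finitely many $i$, which we discard.

Let $a\in\JJ_i$ be nonscalar.
Since $B_i^0\otimes\Q[a]$ has no nonzero nilpotent element, $\Q[a]$ is a product of fields $F$, none of which splits $B_i$.
The corresponding summands of $V$ are nonzero modules over the division algebras $B_i\otimes F$, so $4\dim\Q[a]\le\dim V$.
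It follows that $V=\Q^8$, that $\dim\Q[a]=2$, and that $V$ is free over $\Q[a]$.
Consequently $\JJ_i=\Q\oplus W_i$, where $W_i\ne0$ is the subspace of trace zero, and $q(a)=a^2$ is an anisotropic $\Q$-valued quadratic form on $W_i$.
Orthogonal elements of $W_i$ anticommute.

We claim that $q$ is positive definite for large $i$.
Suppose that $q(a_1)<0$.
If $\dim W_i=1$, then $F=\Q[a_1]$ is imaginary quadratic and $\mathcal A=B_i\otimes F$ is a division algebra with center $F$.
It must ramify at a finite place, and the prime below this place ramifies in $B_i$.
Since $\mathcal A$ is fixed, this is impossible for large $i$.

If $\dim W_i\ge2$, choose a nonzero $a_2$ orthogonal to $a_1$.
The elements
\[
Y_1=\mathbf i\otimes1,\quad Y_2=\mathbf j\otimes1,\quad
Y_3=\mathbf{ij}\otimes a_1,\quad Y_4=\mathbf{ij}\otimes a_2
\]
of $\mathfrak m$ anticommute, and $Y_s^2=-c_s$ with $c_s\in\Q^\times$ and $c_3<0$.
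Consider the quadratic space with orthogonal basis $e_0,\dots,e_4$ of norms $1,c_1,\dots,c_4$.
Its even Clifford algebra is simple, so it embeds in $\operatorname{End}V$ by $e_0e_s\mapsto Y_s$.
The $e_0e_s$ and their commutators span the bivectors, which therefore map into $\mathfrak m$.
By Meyer's theorem there is an isotropic vector $e$.
If $e'$ is orthogonal to $e$ and independent of it, then $ee'$ is a nonzero bivector with square zero.
This contradiction proves the claim.

Now fix one large $i$ and an orthogonal basis $a_1,\dots,a_k$ of $W_i$.
Start with a positive definite rational form $h^{(0)}$ for which $B_i^0$ is skew-adjoint, and set
\[
h^{(s)}(u)=h^{(s-1)}(u)+h^{(s-1)}(ua_s)/q(a_s),\qquad h=h^{(k)}.
\]
The $a_s$ commute with $B_i$ and anticommute with one another.
So $B_i^0$ is skew-adjoint for $h$, and $h(ua_s)=q(a_s)h(u)$ for all $s$.
As $a_s^2=q(a_s)$, each $a_s$ is self-adjoint.
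Thus $B_i^0\otimes\JJ_i$ is skew-adjoint, and so is $\mathfrak n$.
Finally, $\mathfrak n$ contains $B_j^0$ for every $j$ in our subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Suppose that for every $i\ge2$ the statement with $C=i$ fails for some $B_i,\OO_i,D_i,\Lambda_i,X_i$.
Put $E_i=2h_{X_i}/\sqrt{D_i}$.
Whenever $u\ne0$ and $\nu(u)\in\Lambda_i$, the vector $\nu(u)$ is a positive integer multiple of an element of $\VV$, so
\begin{equation}\label{eq:long}
E_i(u)\ge2\delta(X_i)/\sqrt{D_i}\ge2\varepsilon.
\end{equation}
This applies to all nonzero $u\in\OO_i^2$, and $\OO_i^2$ has covolume one for $E_i$.
Using a reduced basis, we identify $\OO_i^2$ with $\Z^8$ in such a way that the $E_i$ stay in a compact set of positive definite forms.
Right multiplication embeds $B_i$ in $M_8(\Q)$.
Let $\mathbf H_i\subset\SL_8$ be its norm one group, and put $H_i=\mathbf H_i(\R\times\Q_2)$.

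Since $\mathbf H_i$ is anisotropic, the orbit $\Gamma\backslash\Gamma H_i$ is compact.
Let $\sigma_i$ be its invariant probability measure.
As $D_i$ is odd, $\mathbf H_i(\Q_2)\cong\SL_2(\Q_2)$.
This group acts ergodically on the orbit by strong approximation.
By the Mautner phenomenon, so does any of its one-parameter unipotent subgroups.

A point $\Gamma(g_\infty,g_2)$ of $\Gamma\backslash G$ determines the unimodular lattice
\[
\{ug_\infty\mid u\in\Z[1/2]^8,\ ug_2\in\Z_2^8\}\subset\R^8.
\]
Suppose that $(g_\infty,g_2)\in H_i$, and let $u\ne0$ be as in this formula.
Then $\nu(u)=\nu(ug_2)$ is integral at $2$ as well as at the odd primes.
So $E_i(ug_\infty)=E_i(u)\ge2\varepsilon$ by \eqref{eq:long}.
By Mahler's criterion, all the $\sigma_i$ are supported in one compact set.

Pass to a convergent subsequence and apply Theorem~\ref{thm:MS}.
The orbit $\Gamma\backslash\Gamma M$ is compact, and $\Gamma H_i\subset\Gamma Mgz_i$ for large $i$.
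In particular there are $m_i$ in a compact subset of $M$ with $m_igz_i\in\Gamma$.
These elements of $\Gamma$ are bounded, so along a subsequence they equal a fixed $\gamma$.
After replacing $M$ and $\mathbf M$ by their conjugates under $\gamma$, we have $H_i\subset\Gamma M$.
Since $\Gamma$ is countable, Baire's theorem shows that $M$ contains an open subgroup of $\mathbf H_i(\R)$.
Hence $B_i^0\subset\operatorname{Lie}\mathbf M$.
Compactness of the orbit also implies that the reductive quotient of $\mathbf M$ is anisotropic \cite[Theorem 5.7]{PR94}.

Let $h$ be the form given by Lemma~\ref{lem:invariant}, scaled to be integer-valued on $\Z^8$.
For infinitely many $i$ it is invariant under $\mathbf H_i(\R)$.
For these $i$ we have $h=h_{w_i}$ with $w_i\in\Lambda_i^*\cap\CC$.
Also $h\le cE_i$ for a constant $c$ independent of $i$.
This means that $2cX_i/\sqrt{D_i}-w_i$ lies in the closure of $\CC$.
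Pairing with $X_i$ gives $\sqrt{D_i}\,\ip{w_i}{X_i}\le4c$, a contradiction once $i\ge4c$.
\end{proof}

\subsection{Closed geodesics}
For a sublattice $T\subset\Lambda^*$ of rank two, let $f_T$ be the integral binary form $-DQ|_T$.

\begin{lemma}\label{lem:closed}
For every $A>0$ there is a number $C'$ with the following property.
If all prime factors of $D$ exceed $C'$ and $\mu(\xi)\ge D/A$, then $\hat\xi\in T\otimes\R$ for a primitive sublattice $T\subset\Lambda^*$ of rank two such that $f_T$ is admissible and $\Delta(f_T)\le C'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mu} we have $\delta(X_t)\ge\sqrt{D/A}$ for all $t\ge t_0$, say.
Take $C$ from Proposition~\ref{prop:inverse} with $\varepsilon=A^{-1/2}$, and put $t_j=t_0+3Cj$.
We obtain $w_j\in\Lambda^*\cap\CC$ with $\sqrt D\,\ip{w_j}{X_{t_j}}\le C$.

The number $DQ(w_j)$ is a positive integer.
It follows that $DQ(w_j)\le C^2/4$ and that $w_j/\sqrt{Q(w_j)}$ is within distance $C$ of $X_{t_j}$.
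Therefore $w_j$ and $w_{j+1}$ are linearly independent, and the ray of $w_j$ tends to that of $\hat\xi$.
Also, the integers $D\ip{w_j}{w_k}$ with $|j-k|\le2$ are bounded in terms of $A$.

Let $p\mid D$.
By \eqref{eq:local}, the Gram matrix of $w_j,w_{j+1},w_{j+2}$ for the pairing $D\ip{\cdot}{\cdot}$ has rank at most two modulo $p$.
Its determinant is a bounded multiple of $p$, so it vanishes if $C'$ is large.
A subspace that meets $\CC$ is nondegenerate, so the three vectors are dependent.
By induction all $w_j$ lie in the plane of $w_0$ and $w_1$, and then so does $\hat\xi$.

Let $T$ be the intersection of this plane with $\Lambda^*$.
Then $0<\Delta(f_T)\le D^2\ip{w_0}{w_1}^2$, which we may assume to be at most $C'$.
In particular $p\nmid\Delta(f_T)$.
By \eqref{eq:local}, $T/pT$ maps isomorphically onto $R/pR$.
So $f_T$ is anisotropic modulo every $p\mid D$, that is, admissible.
\end{proof}

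\begin{lemma}\label{lem:value}
Let $f$ be admissible for $D$, and write $\Delta=\Delta(f)$ and $m=m(f)$.
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item There is a primitive sublattice $T\subset\Lambda^*$ with $f_T$ equivalent to $f$.
\item Suppose that $D$ is odd and sufficiently large in terms of $\Delta$. For any such $T$ and any $\hat\xi\ne0$ in $T\otimes\R$ on the boundary of $\CC$, we have $\mu(\xi)=Dm/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $-f/D=ax^2+bxy+cy^2$.
For $\ell\nmid D$, choose a basis of $\Lambda_\ell$ in which $Q(\sum x_je_j+\sum y_je_j')=\sum_{j=1}^3x_jy_j$.
The vectors
\begin{equation}\label{eq:standard}
w_1=e_1+ae_1'+be_2',\qquad w_2=e_2+ce_2'
\end{equation}
represent $-f/D$ primitively.
For $p\mid D$, the form $-f$ is equivalent over $\Z_p$ to the norm form of $R$, so \eqref{eq:local} gives a primitive representation.
There is no obstruction over $\R$.
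Hence some lattice in the genus of $\Lambda^*$ represents $-f/D$ primitively.
An even lattice with a summand $U$ is alone in its genus \cite[\S1.13]{Nik79}.
This applies to $\Lambda$, and so $\Lambda^*$ is alone in its genus too.

(b) Since $\Delta$ is not a square, the ray of $\hat\xi$ is irrational.
Put $\Pi=T\otimes\R$, and let $w_1,w_2$ be a basis of $T$ in which $f_T=f$.
For $v\in\Lambda$, the numbers $s_j=\ip v{w_j}$ are integers, and inverting the Gram matrix of $T$ gives
\[
Q(v_\Pi)=\frac D\Delta\,f(s_2,-s_1).
\]
By Lemma~\ref{lem:mu}, $\mu(\xi)\ge Dm/\Delta$.
For equality, fix $s_1,s_2$ with $f(s_2,-s_1)=m$.
We must find an isotropic $v\in\Lambda$ with $\ip v{w_j}=s_j$; then $v$ is primitive, and one of $\pm v$ lies in $\VV$.

As $T$ is primitive, the two linear equations have a solution $v_0\in\Lambda$.
The full set of solutions is $v_0+K$, where $K=\Lambda\cap\Pi^\perp$.
The lattice $K$ is negative definite of rank four, and $\det K=\det\Lambda\cdot\det T=\Delta$.
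Let $\kappa_0\in K^*$ be the projection of $v_0$ to $\Pi^\perp$.
We need to solve
\[
-Q(\kappa)=Dm/\Delta,\qquad \kappa\in\kappa_0+K.
\]
For given $\Delta$ there are only finitely many such cosets up to isometry.
So it suffices to check the local hypotheses of Theorem~\ref{thm:KM}.

For $p\mid D$, the lattice $K_p$ is unimodular of rank four.
It is therefore isotropic and represents every $p$-adic integer.
For $\ell\nmid D$, an isometry between primitive sublattices of $U^3$ over $\Z_\ell$ extends to $U^3$, by Witt's theorem for local rings \cite[\S4]{Kne02}.
We may thus assume that $w_1,w_2$ are given by \eqref{eq:standard}.
Then $v=s_1e_1'+s_2e_2'$ is a local solution, and $e_3$ is an isotropic vector of $K_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Choose $P\ge\max(2,C')$ so large that Lemma~\ref{lem:value}(b) holds whenever $D>P$ and $\Delta\le\max(C',A^2)$.
Suppose that $L(\xi)\le\sqrt{A/D}$.
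Then \eqref{eq:Lfour} and Lemmas~\ref{lem:closed} and \ref{lem:value} give $DL(\xi)^2=\Delta(f_T)/m(f_T)\in\RR_D$.
The point $\xi$ is defined over $\Q(\sqrt{\Delta(f_T)})$, and $\Delta(f_T)\le A^2$ by Lemma~\ref{lem:binary}(a).
Conversely, an admissible form with $\Delta/m\le A$ has $\Delta\le A^2$, and Lemma~\ref{lem:value} provides a point with $DL(\xi)^2=\Delta/m$.
\end{proof}

\subsection{The first values}
\begin{proof}[Proof of Corollary~\ref{cor:four}]
We verify Table~\ref{tab:values}, from which (a) follows.
A form with nonsquare discriminant and least positive value $m$ is equivalent to $f=mx^2+bxy-cy^2$ with $0\le b\le m$.
If $c<0$, then $-c\ge m$ and $\Delta<0$.
So $c\ge1$, and $\Delta/m=4c+b^2/m$.
The value $f(1,-1)=m-b-c$ is nonzero and less than $m$, so it is negative.

Assume that $\Delta/m<10$.
If $c=1$, then $b=m$ and $\Delta/m=m+4$.
These forms are equivalent to $-x^2+(m+2)xy-y^2$, so they do have least positive value $m$, by Lemma~\ref{lem:binary}(b).
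If $c=2$, then $b\in\{m-1,m\}$, and $(m,b)$ is one of $(1,0)$, $(1,1)$, $(2,1)$, $(3,2)$.
The first has $\Delta=\Delta/m=8$, and imposes the same condition on $p$ as the form of ratio $8$ in the table.
The second has square discriminant, and the third has $f(1,1)=1<m$.
For the fourth, $3f=(3x+y)^2-7y^2$, and reduction modulo $7$ shows that $f\ne1,2$.

For (b), note that the form $x^2-\ell y^2$ puts $4\ell$ in $\RR_p$ whenever $\leg{\ell}{p}=-1$.
Consider the primes $p$ for which at least $N+1$ primes $\ell\le A/4$ are nonresidues.
By Dirichlet's theorem their density tends to $1$ as $A\to\infty$.
For each $A$, Theorem~\ref{thm:four} applies to all but finitely many of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}; the case of $\bS^n_r$}\label{sec:round}

We now use the notation of \S\ref{sec:heights_round} and assume that $n\ge9$.
Implied constants depend only on $n$.

\subsection{Successive minima}
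Let $\lambda_1\le\dots\le\lambda_{n+2}$ be the successive minima of $\Lambda$ for the norm $\|\cdot\|_{X_t}$.
By Minkowski's second theorem,
\begin{equation}\label{eq:product}
\lambda_1\cdots\lambda_{n+2}\asymp\sqrt r.
\end{equation}

\begin{lemma}\label{lem:minima}
Suppose that $\mu(\xi)\ge\sqrt r/2$ and that $r$ is large.
Then there are arbitrarily large $t$ for which $1\le\lambda_1\le\lambda_n\ll1$ and $\lambda_{n+1}\asymp\lambda_{n+2}\asymp r^{1/4}$.
\end{lemma}

\begin{proof}
For all large $t$ we have $\delta(X_t)\ge r^{1/4}$.
A lattice vector of length less than $1$ would be isotropic, so $\lambda_1\ge1$.

We claim that for arbitrarily large $t$ there is a $y\in\Lambda\cap\CC$ of length $\ll\lambda_{n+1}$.
At a time when $\lambda_{n+2}\le2\lambda_{n+1}$, we get $y$ by rounding a large constant multiple of $\lambda_{n+1}X_t$ to the lattice.
So suppose that $\lambda_{n+2}>2\lambda_{n+1}$ for all large $t$.
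The vectors of length at most $\lambda_{n+1}$ then span a rational hyperplane $w^\perp$.
It is locally constant in $t$, hence constant.
The covolume of $\Lambda\cap w^\perp$ is bounded in $t$ by \eqref{eq:product}, and it is proportional to $\|w\|_{X_t}$.
This forces $\ip w{\hat\xi}=0$.
Since the ray of $\hat\xi$ is irrational, $Q(w)<0$.
Now $\ip w{X_t}\to0$, so the distance from $X_t$ to $w^\perp$ tends to zero.
We can therefore do the rounding inside $\Lambda\cap w^\perp$, and the claim follows.

The vector $y$ and four of the first five minimal vectors span an indefinite lattice of rank five and covolume $\ll\lambda_1\cdots\lambda_4\lambda_{n+1}$.
Meyer's theorem and Theorem~\ref{thm:BD} give $r^{1/4}\ll\lambda_1\cdots\lambda_4\lambda_{n+1}$.
Squaring and using \eqref{eq:product}, we obtain
\[
\frac{\lambda_5\cdots\lambda_8}{\lambda_1\cdots\lambda_4}\cdot(\lambda_9\cdots\lambda_n)\cdot\frac{\lambda_{n+2}}{\lambda_{n+1}}\ll1.
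\]
Each of the three factors is at least $1$.
So $\lambda_n\ll1$ and $\lambda_{n+2}\ll\lambda_{n+1}$, and \eqref{eq:product} finishes the proof.
\end{proof}

\subsection{Reduction to a binary form}

\begin{proposition}\label{prop:abc}
Suppose that $r$ is large and $\mu(\xi)\ge2\sqrt{r/d_n}-1$.
Then there are positive $a,b,c\in\frac1{24}\Z$ such that
\[
b^2-4ac=4r/d_n,\qquad \mu(\xi)\le b-a-c.
\]
\end{proposition}

\begin{proof}
Take any sequence $(r_i,\xi_i)$ that satisfies the inequality, with $r_i\to\infty$.
It is enough to prove the conclusion along a subsequence.

\emph{Step 1: passing to a limit.}
Choose $\mu_i$ with $\mu(\xi_i)-1<\mu_i<\mu(\xi_i)$ such that $[\mu_i,\mu(\xi_i))$ contains no element of $\frac1{24}\Z$.
Choose a large time $t_i$ as in Lemma~\ref{lem:minima}.
Identify all the spaces $\Lambda_i\otimes\R$ isometrically with a single space, so that the $i$-th geodesic at time $t_i+t$ becomes a fixed geodesic $X_t=e^t\hat\xi+e^{-t}\hat\eta$, with plane $\Pi$.
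By Lemma~\ref{lem:mu} we may take $t_i$ so large that
\begin{equation}\label{eq:deep}
\ip v{X_t}^2\ge4\mu_i
\quad\text{for all } t\ge-i \text{ and all nonzero isotropic } v\in\Lambda_i.
\end{equation}

Let $K_i\subset\Lambda_i$ be the primitive sublattice of rank $n$ that contains the first $n$ minimal vectors.
It has a bounded basis.
Along a subsequence this basis converges and has a constant Gram matrix, so $K_i\cong K$ for a fixed $K$.
By \eqref{eq:deep}, $K$ is anisotropic.
By Meyer's theorem it is definite, hence negative definite.
Let $E$ be the limit of the spaces $K_i\otimes\R$.

Let $M_i$ be the orthogonal projection of $\Lambda_i$ to $K_i^\perp$.
It is an indefinite binary lattice of determinant $4r_i/\det K$, and it contains two independent vectors of length $\ll r_i^{1/4}$.
So we may assume that $r_i^{-1/4}M_i$ converges to a lattice $M\subset E^\perp$ of determinant $4/\det K$.

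\emph{Step 2: lifting to isotropic vectors.}
The group $K_i^*/K_i$ is a quotient of $\Lambda_i^*/K_i$, so it is generated by five elements.
For every prime $\ell$, the lattice $K_\ell$ therefore has an even unimodular summand of rank at least four.
In particular it has a summand $U$.

The lifts to $\Lambda_i$ of a vector $u\in M_i$ form a coset $u+\kappa_0+K_i$, where $\kappa_0\in K_i^*$ and $Q(u)+Q(\kappa_0)\in\Z$.
Because of the summand $U$, the equation $-Q(\kappa)=Q(u)$ is soluble in $\kappa_0+K_\ell$ for all $\ell$.
Theorem~\ref{thm:KM} now gives the following.
\begin{itemize}
\item[$(*)$] If $u\in M_i$ and $Q(u)$ is large, then $u$ has isotropic lifts $u+\kappa\in\Lambda_i$. The directions of the vectors $\kappa$ become dense as $Q(u)\to\infty$, uniformly in $i$.
\end{itemize}
Let $u\in M$ have $Q(u)>0$, and let $\kappa\in E$ have $Q(u+\kappa)=0$.
By $(*)$, $u+\kappa$ is a limit of isotropic vectors of $r_i^{-1/4}\Lambda_i$.
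So \eqref{eq:deep} yields
\begin{equation}\label{eq:limit}
Q\big((u+\kappa)_\Pi\big)=\tfrac14\inf_t\ip{u+\kappa}{X_t}^2\ge2/\sqrt{d_n}.
\end{equation}

\emph{Step 3: identifying the limit.}
Write $\hat\xi=u'+\kappa'$ with $u'\in E^\perp$ and $\kappa'\in E$, and suppose that $\kappa'\ne0$.
Then $Q(u')>0$.
By Dirichlet's theorem there are $s\to\infty$ and $u\in M$ with $u=su'+o(1)$.
Since $\sqrt{Q(u)}=s\sqrt{Q(u')}+o(1)$, there is an $s'=s+o(1)$ for which $v=u+s'\kappa'$ is isotropic.
Then $v=s\hat\xi+o(1)$, so $Q(v_\Pi)=-Q(v-v_\Pi)\to0$.
This contradicts \eqref{eq:limit}.
Hence $\hat\xi\in E^\perp$.
The same argument applies to $\hat\eta$, so $\Pi=E^\perp$.

By \eqref{eq:limit}, all positive values of $Q$ on $M$ are at least $2/\sqrt{d_n}$.
The discriminant of $Q|_M$ is $4/\det K\le4/d_n$.
Lemma~\ref{lem:binary}(a) shows that $\det K=d_n$ and that $M$ has a basis $e,e'$ consisting of positive multiples of $\hat\xi,\hat\eta$.

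Let $e_i,e_i'$ be a basis of $M_i$ with $r_i^{-1/4}e_i\to e$ and $r_i^{-1/4}e_i'\to e'$, and write
\[
Q(xe_i+ye_i')=-ax^2+bxy-cy^2.
\]
Then $b>0$ and $b^2-4ac=4r_i/d_n$.
Since $\det K$ divides $12$, we have $a,b,c\in\frac1{24}\Z$ and $12M_i\subset\Lambda_i$.

Suppose that $a\le0$ for infinitely many $i$, and fix a large multiple $j$ of $12$.
Then $je_i$ has an isotropic lift $v_i=je_i+\kappa_i$: take $\kappa_i=0$ if $a=0$, and use $(*)$ if $a<0$.
As $Q(e)=0$, we have $a=o(\sqrt{r_i})$, so $r_i^{-1/4}v_i\to je$.
But $\ip e{X_t}\to0$ as $t\to\infty$, which contradicts \eqref{eq:deep}.
Thus $a>0$ for large $i$, and similarly $c>0$.

\emph{Step 4: the upper bound.}
Put $u_i=e_i+e_i'\in\CC$, so that $Q(u_i)=b-a-c\to\infty$.
The planes $K_i^\perp$ tend to $\Pi$.
Hence the geodesic crosses the hyperplane spanned by $u_i$ and $K_i$ at a bounded time $t$, and at that time
\[
X_t=(\cosh\theta_i)\,\frac{u_i}{\sqrt{Q(u_i)}}+(\sinh\theta_i)\,\omega_i,
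\]
where $\omega_i\in K_i\otimes\R$, $Q(\omega_i)=-1$, and $0\le\theta_i\to0$.
By $(*)$ there is an isotropic lift $v=u_i+\kappa$ such that the angle between $\kappa$ and $\omega_i$ is at most $\pi/3$.
For large $i$,
\[
0<\ip v{X_t}\le2\sqrt{Q(u_i)}\,\big(\cosh\theta_i-\tfrac12\sinh\theta_i\big)\le2\sqrt{Q(u_i)}.
\]
So $\mu_i\le b-a-c$ by \eqref{eq:deep}.
By the choice of $\mu_i$, this gives $\mu(\xi_i)\le b-a-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
In the situation of Proposition~\ref{prop:abc}, put $s=2\sqrt{ac}>0$.
Then
\begin{equation}\label{eq:final}
\mu(\xi)\le\sqrt{4r/d_n+s^2}-s,
\end{equation}
and the right side is strictly decreasing in $s$.
Hence $\mu(\xi)<2\sqrt{r/d_n}$ for every irrational $\xi$.
With \eqref{eq:Lround}, this proves (a).

Now let $r=k^2-1$.
The vector $(\xi_0,1)$ lies in the rational plane $\Pi$ with coordinates $x_0$ and $q$.
For $v=(x,q)$ and $y=kq-x_0$,
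\[
2Q(v_\Pi)=rq^2-x_0^2=-q^2+2kqy-y^2.
\]
Lemmas~\ref{lem:mu} and \ref{lem:binary}(b) give $\mu(\xi_0)\ge k-1$, that is, $L(\xi_0)\le(2k-2)^{-1/2}$.

Finally, assume that $d_n=4$ and that some $\xi$ has $\mu(\xi)>k-1$.
Then Proposition~\ref{prop:abc} applies, and $b^2=k^2-1+s^2$.
For large $k$, no element of $\frac1{24}\Z$ has its square strictly between $k^2-1$ and $k^2$.
So $s\ge1$, and \eqref{eq:final} gives $\mu(\xi)\le k-1$.
This contradiction proves (b).
\end{proof}

\end{document}
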